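\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\HH}{H_{\mathfrak m}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
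\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\otimes_R}

\begin{document}
\title{Bezout's equality and Cohen-Macaulay intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be equidimensional projective schemes which meet properly in an arithmetically Cohen-Macaulay scheme of positive dimension. We show that $X$ and $Y$ are arithmetically Cohen-Macaulay if and only if $\deg X\cap Y=\deg X\cdot\deg Y$. This equality is automatic if the intersection is generically a complete intersection, but not if it is merely arithmetically Gorenstein. The main tool is a rigidity theorem for the local cohomology of tensor products. It applies to torsion modules and holds over all regular local rings, including the ramified ones.
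\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this note we determine when two properly intersecting projective schemes inherit the Cohen-Macaulay property from their intersection. The ground field is arbitrary, and the corresponding statements for modules hold over every regular local ring.

Our point of departure is a theorem of Huneke and Ulrich \cite{HU}: an equidimensional subscheme of $\PP^n$ of dimension at least two is arithmetically Cohen-Macaulay as soon as one of its proper hyperplane sections is. Migliore, Nagel and Peterson \cite{MNP} asked what happens when the hyperplane is replaced by a second subscheme.
\smallskip

\noindent
{\bf Problem:} Suppose that $X\cap Y$ is arithmetically Cohen-Macaulay of positive dimension. What else has to be known in order to conclude the same for $X$ and $Y$?
\smallskip

They observed that it does not suffice to ask for a proper intersection, that is, for $\dim X\cap Y=\dim X+\dim Y-n$.

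\begin{example}[{\cite[Example 1.2]{MNP}}]\label{ex-MNP}
In $\PP^5$ take $I_X=(x_0,x_1)\cap(x_2,x_3)$ and $I_Y=(x_1+x_2,x_0+x_3)$. Then $I_X+I_Y$ is a Cohen-Macaulay ideal defining a triple line, but $X$ is not arithmetically Cohen-Macaulay.
\end{example}

Their remedy is the notion of a \emph{very proper} intersection. It requires each of the modules $\Ext^i_R(R/I_X,R)$ to meet each of the modules $\Ext^j_R(R/I_Y,R)$ in the expected dimension, where $R=K[x_0,\ldots,x_n]$.

\begin{proposition}[{\cite[Theorems 1.3 and 1.4]{MNP}}]\label{prop-MNP}
If equidimensional subschemes $X,Y\subset\PP^n$ meet very properly in a non-empty scheme $Z$, then $Z$ is equidimensional of degree $\deg X\cdot\deg Y$. If $Z$ is also arithmetically Cohen-Macaulay of positive dimension, then so are $X$ and $Y$.
\end{proposition}

The hypothesis involves all the deficiency modules of $X$ and $Y$ along the whole intersection. Our first result says that one number suffices: the only thing wrong with Example \ref{ex-MNP} is that $3\neq 2\cdot 1$.

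\begin{theorem}\label{thm-main}
Let $X,Y\subset\PP^n$ be closed subschemes which meet properly in an arithmetically Cohen-Macaulay scheme of positive dimension. Then $X$ and $Y$ are both arithmetically Cohen-Macaulay if and only if
\begin{itemize}
\item[(i)] $\deg X\cap Y=\deg X\cdot\deg Y$, and
\item[(ii)] every irreducible or embedded component of either scheme meets the other scheme.
\end{itemize}
\end{theorem}

For equidimensional schemes (ii) is automatic, and (i) just says that $X$ and $Y$ are Cohen-Macaulay at the generic points of $X\cap Y$. We also replace the first part of Proposition \ref{prop-MNP} by a necessary and sufficient condition (Corollary \ref{cor-Bezout}).

One would like to have no extra hypothesis at all. For a large class of intersections this is possible.

\begin{theorem}\label{thm-ci}
Let $X,Y\subset\PP^n$ be equidimensional subschemes which meet properly in a non-empty scheme $Z$. Suppose that the local rings of $Z$ at its generic points are complete intersections. Then $\deg Z=\deg X\cdot\deg Y$. If $Z$ is arithmetically Cohen-Macaulay of positive dimension, then so are $X$ and $Y$. If $Z$ is a complete intersection of positive dimension, then so are $X$ and $Y$.
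\end{theorem}

The proof rests on the form of the monomial conjecture found by Strooker and St\"uckrad \cite{SS}. There is little room for weakening the assumption on $Z$.

\begin{theorem}\label{thm-sharp}
\begin{itemize}
\item[(a)] Let $Z\subset\PP^m$ be equidimensional and not Gorenstein at one of its generic points. Then $Z$ is the proper intersection of $\PP^m$ with an equidimensional scheme $X\subset\PP^{m+2}$ which is not arithmetically Cohen-Macaulay.
\item[(b)] Over every field there is a reduced equidimensional scheme $X\subset\PP^7$ of codimension three which is not arithmetically Cohen-Macaulay and meets a linear space properly in an arithmetically Gorenstein surface.
\end{itemize}
\end{theorem}

The second source of this note is the work of Auslander \cite{Au}, Lichtenbaum \cite{Li}, and Huneke and Wiegand \cite[Theorem 2.4]{HW} on the depth of tensor products. It shows that the vanishing of one local cohomology module of $M\tr N$ can force the vanishing of all lower ones. These results and their extensions are aimed at modules of positive rank. For instance, for cohomology supported at $\fm$, \cite[Theorem 1.1]{ACS} assumes that $M$ or $N$ is free at each non-maximal prime. This excludes the coordinate rings of two proper subschemes which meet. Theorem \ref{thm-main} will follow from a version without such a restriction.

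\begin{theorem}\label{thm-intro-rigid}
Let $(R,\fm)$ be a regular local ring of dimension $d$, and let $r\geq0$. Let $M$ and $N$ be unmixed modules satisfying Serre's condition $(S_r)$ such that $\dim M+\dim N\geq d+r$ and $\dim\Tor_1^R(M,N)\leq r$. If $\HH^r(M\tr N)=0$, then $\Tor^R_i(M,N)=0$ for all $i>0$ and
$$\depth M\tr N=\depth M+\depth N-d>r.$$
\end{theorem}

The case $r=0$ sharpens \cite[Theorem 1.2]{CST} for regular rings. Over a field, Serre's reduction to the diagonal turns the cases $r\leq 1$ into questions about the flatness of the join over an affine space. Koll\'ar's flatness criteria (\cite{Ko1}, \cite[Chapter 10]{Ko2}) treat questions of this kind and should give another route to Theorem \ref{thm-main}. We do not use them. Our proof has to work in the ramified case, where that reduction is not available. It borrows from \cite{Li} the comparison of partial Euler characteristics over a hypersurface and its ambient ring, and from Jothilingam \cite{Jo} the use of the cokernels in a dualized resolution.

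Section \ref{sec-rigid} contains the rigidity theorem in its general form. In Section \ref{sec-Bezout} we derive the Bezout theorem. Sections \ref{sec-CM} and \ref{sec-ci} prove Theorems \ref{thm-main} and \ref{thm-ci}. The last section contains the counterexamples and states what remains open.

Throughout, rings are Noetherian, and $M$ and $N$ denote non-zero finitely generated modules. The zero module has dimension $-\infty$ and codimension $\infty$. A module is \emph{unmixed} if all its associated primes have the same dimension. We write $K[X]$ for the homogeneous coordinate ring of $X$, and call $X$ \emph{equidimensional} if $K[X]$ is unmixed. Condition $(S_r)$ means that $\depth M_\fp\geq\min\{r,\dim M_\fp\}$ for all $\fp\in\Supp M$. We use two facts about a regular local ring $R$ freely. First, $\dim M\tr N\geq\dim M+\dim N-\dim R$ \cite{Se}; in the case of equality $M$ and $N$ \emph{meet properly}. Second, $\Tor$ is \emph{rigid}: if $\Tor_1^R(M,N)=0$, then $\Tor_i^R(M,N)=0$ for all $i>0$ \cite{Li}.

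\section{Rigidity results}\label{sec-rigid}

We call a local ring $(R,\fm)$ a \emph{hypersurface} if its completion is $Q/(f)$, where $f\neq0$ and $Q$ is a complete regular local ring which contains a field or is unramified. If $d=\dim R$, then $Q=V[[x_1,\ldots,x_d]]$ for a complete discrete valuation ring $V$. By Cohen's theorem every regular local ring is a hypersurface in this sense. Localizations of complete hypersurfaces are hypersurfaces.

In this section $R$ is a hypersurface of dimension $d$, and we assume that $\Tor_i^R(M,N)=0$ for $i\gg0$. Put $C=M\otimes^{\mathbf L}_RN$. By local duality, $\HH^j(C)$ is the Matlis dual of $\Ext_R^{d-j}(C,R)$. As usual, $\depth C$ is the least $j$ with $\HH^j(C)\neq0$.

If $R=Q/(f)$, put $C'=M\otimes_Q^{\mathbf L}N$. Tensoring the triangle $M[1]\to M\otimes_Q^{\mathbf L}R\to M$ with $N$ gives the exact sequence
\begin{equation}\label{eq-les}
\cdots\to\HH^{j+1}(C)\to\HH^j(C')\to\HH^j(C)\to\HH^{j+2}(C)\to\HH^{j+1}(C')\to\cdots.
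\end{equation}

We begin with the well-known depth formula (cf.\ \cite{Au}).

\begin{lemma}\label{lem-depth}
\begin{itemize}
\item[(a)] $\depth C=\depth M+\depth N-d$.
\item[(b)] Let $s$ be maximal with $\Tor_s^R(M,N)\neq0$, and let $\fp$ be an associated prime of this module. Then $\depth C_\fp=-s$ and $\depth C\leq\dim R/\fp-s$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume $R=Q/(f)$. The minimal free resolution of $C'$ over $Q$ has length $\pd_QM+\pd_QN$. Hence $\depth C'=\depth M+\depth N-d-1$. Since $C$ is bounded, \eqref{eq-les} shows that $\depth C=\depth C'+1$.

(b) The first claim holds because $\Tor_s^R(M,N)_\fp$ is the lowest cohomology module of $C_\fp$ and has depth zero. It gives $\Ext_R^{\hgt\fp+s}(C,R)\neq0$, and the second claim follows by duality.
\end{proof}

We need a Serre condition for pairs of modules.

\begin{definition}
Let $r$ be an integer. The modules $M$ and $N$ satisfy $(J_r)$ if
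$$\depth M_\fp+\depth N_\fq\geq\min\{r,\ \hgt\fp+\hgt\fq-d+r\}$$
for all $\fp\in\Supp M$ and all $\fq\in\Supp N$.
\end{definition}

\begin{remark}\label{rem-J}
The condition is empty for $r\leq0$. It also holds if $M$ and $N$ are unmixed, satisfy $(S_r)$, and $\dim M+\dim N\geq d+r$. Indeed, if the left-hand side is less than $r$, then $M_\fp$ and $N_\fq$ are Cohen-Macaulay. So it equals $\hgt\fp+\hgt\fq-\codim M-\codim N$, and $\codim M+\codim N\leq d-r$.
\end{remark}

The main result of this section is the following.

\begin{theorem}\label{thm-rigid}
For every integer $r$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\depth M+\depth N>d+r$.
\item[(b)] $\HH^r(M\otimes^{\mathbf L}_RN)=0$, and $M$ and $N$ satisfy $(J_r)$.
\end{itemize}
\end{theorem}

\begin{proof}
That (a) implies (b) follows from Lemma \ref{lem-depth}(a) and the inequality $\hgt\fp-\depth M_\fp\leq d-\depth M$, together with its analogue for $N$.

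We prove the converse by induction on $d$. If $d=0$, then $(J_r)$ gives $r\leq0$, and $r\neq0$ because $\depth C=0$. So let $d\geq1$. On passing to a prime of the completion, height and depth increase by the same amount. Hence $(J_r)$ is preserved, and we may assume $R=Q/(f)$.
\smallskip

\emph{Step 1: An inequality of lengths.} Let $\fn\neq\fm$ be a prime in the support of $C$, and put $r'=r-d+\hgt\fn$. By duality, the $r'$-th local cohomology of $C_\fn$ vanishes. The modules $M_\fn$ and $N_\fn$ satisfy $(J_{r'})$. By induction $\depth C_\fn>r'$, that is, $\Ext^j_R(C,R)_\fn=0$ for $j\geq d-r$. Therefore $\HH^j(C)$ has finite length $h_j$ for all $j\leq r$. By \eqref{eq-les}, $\HH^j(C')$ has finite length $h'_j$ for all $j\leq r-1$.

Since $\HH^r(C)=0$, the sequence \eqref{eq-les} breaks off after $\HH^{r-2}(C)$. This gives
$$\sum_{j\leq r-2}(-1)^{r-j}h'_j=\sum_{j\leq r-2}(-1)^{r-j}(h_j+h_{j+1})=h_{r-1}.$$
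Moreover, $\HH^{r-1}(C')$ embeds in $\HH^{r-1}(C)$. Thus
\begin{equation}\label{eq-xi}
\xi:=\sum_{j\leq r-1}(-1)^{r-1-j}h'_j=h'_{r-1}-h_{r-1}\leq0 .
\end{equation}

\emph{Step 2: The join.} Let $S=V[[x_1,\ldots,x_d,x'_1,\ldots,x'_d]]$. It is regular of dimension $2d+1$, and there are two obvious flat maps $Q\to S$. Let $\Delta=(x_1-x_1',\ldots,x_d-x_d')$, so that $S/\Delta=Q$. Extend the minimal $Q$-free resolution of $M$ along the first map and that of $N$ along the second. Let $D$ be the $S$-dual of the tensor product of these two complexes. Then $H^j(D/\Delta D)$ is the Matlis dual of $\HH^{d+1-j}(C')$. Put $k=d+2-r$. The modules $H^j(D/\Delta D)$ with $j\geq k$ have finite length, and
$$\xi=\sum_{j\geq k}(-1)^{j-k}\,\ell\bigl(H^j(D/\Delta D)\bigr).$$
The top cohomology of $D$ sits in degree $\pd_QM+\pd_QN=2d+2-\depth M-\depth N$. So it suffices to show that $H^j(D)=0$ for all $j\geq k$.

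From now on primes and heights are taken in $Q$ or $S$. For $\fp\in\Supp_QM$ and $\fq\in\Supp_QN$ write
$$a=\pd_{Q_\fp}M_\fp,\qquad b=\pd_{Q_\fq}N_\fq,\qquad\delta=\depth M_\fp+\depth N_\fq.$$
Then $\hgt\fp+\hgt\fq=a+b+\delta$. If $a+b>k$, then $\delta<(\hgt\fp-1)+(\hgt\fq-1)-d+r$. Since heights in $R$ are one less than in $Q$, condition $(J_r)$ yields
\begin{equation}\label{eq-key}
a+b>k\quad\Longrightarrow\quad\delta\geq r .
\end{equation}

Now let $j>k$ and $\fP\in\Supp H^j(D)$. Let $\fp$ and $\fq$ be the contractions of $\fP$ under the two maps. The complex $D_\fP$ is homotopy equivalent to the tensor product of the extended duals of the minimal resolutions of $M_\fp$ and $N_\fq$. Hence these modules are non-zero and $a+b\geq j$. Systems of parameters of $Q/\fp$ and $Q/\fq$ together generate an ideal of $S/\fP$ of finite colength. Thus $\dim S/\fP\leq\dim Q/\fp+\dim Q/\fq$. With \eqref{eq-key} we obtain
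\begin{equation}\label{eq-height}
\hgt\fP\ \geq\ \hgt\fp+\hgt\fq-1\ =\ a+b+\delta-1\ \geq\ j+r-1 .
\end{equation}
As $j+r-1\geq d+2$, the module $U=\bigoplus_{j>k}H^j(D)$ has dimension at most $d-1$.
\smallskip

\emph{Step 3: Vanishing in degree $k$.} Let $\fP\supset\Delta$ be a non-maximal prime. By Nakayama's lemma, the top cohomology modules of $D_\fP$ and $(D/\Delta D)_\fP$ sit in the same degree, which is less than $k$. Hence $U/\Delta U$ has finite length. By prime avoidance we can choose minimal generators $u_1,\ldots,u_d$ of $\Delta$ such that $U/(u_1,\ldots,u_{d-1})U$ has finite length.

Put $D'=D/(u_1,\ldots,u_{d-1})D$. At a non-maximal prime containing $u_1,\ldots,u_{d-1}$ the module $U$ vanishes, so there $D$ is homotopy equivalent to a free complex in degrees $\leq k$. Consequently $H^j(D')$ has finite length for $j>k$. Consider the exact sequences
$$0\to H^j(D')/u_dH^j(D')\to H^j(D/\Delta D)\to(0:_{H^{j+1}(D')}u_d)\to0 .$$
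The kernel and cokernel of an endomorphism of a module of finite length have the same length. Thus the sum defining $\xi$ telescopes to
$$\xi=\ell\bigl(H^k(D')/u_dH^k(D')\bigr).$$
By \eqref{eq-xi} and Nakayama's lemma, $H^k(D')=0$. The analogous sequences for $u_{d-1},\ldots,u_1$ then give $H^k(D)=0$.

Let $T_j=\coker(D^{j-1}\to D^j)$. We have just seen that $D^{k-1}\to D^k\to D^{k+1}$ is the beginning of a free resolution of $T_{k+1}$, and that
$$\Tor_1^S(T_{k+1},S/(u_1,\ldots,u_{d-1}))=H^k(D')=0.$$
So $T_{k+1}$ is zero or has depth at least $d-1$. In either case $\pd_ST_{k+1}\leq d+2=k+r$.
\smallskip

\emph{Step 4: Vanishing in higher degrees.} Suppose that $H^j(D)\neq0$ for some $j>k$, and take the least such $j$. Then $j=k+1$, or there is an exact sequence
$$0\to T_{k+1}\to D^{k+2}\to\cdots\to D^j\to T_j\to0 .$$
Hence $\pd_ST_j\leq j+r-1$. Let $\fP$ be an associated prime of $H^j(D)\subset T_j$. Then $\hgt\fP\leq j+r-1$, so equality holds throughout \eqref{eq-height}:
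$$a+b=j,\qquad\delta=r,\qquad\hgt\fP=\hgt\fp+\hgt\fq-1 .$$

We claim that $\Ext^a_Q(M,Q)_\fp$ has finite length. Otherwise there is a prime $\fp'\subsetneq\fp$ with $\pd M_{\fp'}=a$. Then $\depth M_{\fp'}<\depth M_\fp$, and the pair $(\fp',\fq)$ violates \eqref{eq-key}. In the same way $\Ext^b_Q(N,Q)_\fq$ has finite length.

Let $E_1$ and $E_2$ be the extensions of these two modules to $S_\fP$. By flatness they have projective dimensions $\hgt\fp$ and $\hgt\fq$. The sum of these numbers exceeds $\dim S_\fP$, so the higher $\Tor$ modules of $E_1$ and $E_2$ cannot all vanish. By rigidity, $\Tor_1^{S_\fP}(E_1,E_2)\neq0$. But up to homotopy $D_\fP$ is a tensor product of two free complexes which end in degrees $a$ and $b$ and have top cohomology $E_1$ and $E_2$. Therefore $H^{j-1}(D)_\fP$ maps onto $\Tor_1^{S_\fP}(E_1,E_2)$. This is a contradiction, because $H^{j-1}(D)=0$ by Step 3 and the choice of $j$.
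\end{proof}

For the ordinary tensor product we obtain the next statement.

\begin{corollary}\label{cor-rigid}
Let $r\geq0$. Suppose that $M$ and $N$ satisfy $(J_r)$, that $\HH^r(M\tr N)=0$, and that $\dim\Tor_i^R(M,N)<r+i$ for all $i>0$. Then $\Tor^R_i(M,N)=0$ for all $i>0$, and $\depth M\tr N=\depth M+\depth N-d>r$.
\end{corollary}

\begin{proof}
In the spectral sequence $\HH^p(\Tor_i^R(M,N))\Rightarrow\HH^{p-i}(C)$ all terms with $p-i=r$ vanish. So $\HH^r(C)=0$, and $\depth C>r$ by the theorem. A non-zero higher $\Tor$ would give $\depth C<r$ by Lemma \ref{lem-depth}(b). Thus $C\simeq M\tr N$, and Lemma \ref{lem-depth}(a) applies.
\end{proof}

If $R$ is regular, all higher $\Tor$ modules are supported on $\Supp\Tor_1^R(M,N)$. Hence Theorem \ref{thm-intro-rigid} follows from the corollary and Remark \ref{rem-J}. Its bound on $\dim\Tor_1$ cannot be relaxed: in Example \ref{ex-MNP} this dimension is two, and all other hypotheses hold with $r=1$.

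\section{A Bezout theorem for modules}\label{sec-Bezout}

From now on $R$ is a regular local ring of dimension $d$. The results apply to graded modules over a polynomial ring after localizing at the irrelevant ideal. We first extend Auslander's theorem on torsion-free tensor products to arbitrary modules.

\begin{proposition}\label{prop-ass}
Every minimal prime of $\Tor_1^R(M,N)$ is an associated prime of $M\tr N$.
\end{proposition}

\begin{proof}
After localizing, $\Tor_1^R(M,N)$ is non-zero and all higher $\Tor$ modules have finite length. Corollary \ref{cor-rigid} with $r=0$ shows that $\HH^0(M\tr N)\neq0$.
\end{proof}

This suggests looking only at the minimal primes of $M\tr N$.

\begin{definition}
The modules $M$ and $N$ are \emph{generically independent} if $\Tor_1^R(M,N)_\fp=0$ for every minimal prime $\fp$ of $M\tr N$.
\end{definition}

The following interpretations are due to Serre \cite{Se}.

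\begin{lemma}\label{lem-generic}
\begin{itemize}
\item[(a)] Suppose that $M$ and $N$ are unmixed and meet properly. They are generically independent if and only if they are Cohen-Macaulay at all minimal primes of $M\tr N$.
\item[(b)] Let $X,Y\subset\PP^n$ meet properly in a non-empty scheme $Z$ whose irreducible components have the same dimension. Then $\deg Z\geq\deg X\cdot\deg Y$, with equality if and only if $K[X]$ and $K[Y]$ are generically independent.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Each minimal prime $\fp$ of $M\tr N$ has height $\codim M+\codim N$. Hence $\dim M_\fp+\dim N_\fp=\hgt\fp$. By Lemma \ref{lem-depth}, the largest $s$ with $\Tor_s^R(M,N)_\fp\neq0$ equals $\hgt\fp-\depth M_\fp-\depth N_\fp$.

(b) Put $M=K[X]$ and $N=K[Y]$. The alternating sum of the Hilbert series of the modules $\Tor_i(M,N)$ is $(1-t)^{n+1}$ times the product of the Hilbert series of $M$ and $N$. Comparing the poles at $t=1$ gives
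$$\deg Z-\deg X\cdot\deg Y=\sum_\fp\chi_1(\fp)\deg V(\fp),\qquad \chi_1(\fp)=\sum_{i\geq1}(-1)^{i-1}\ell\bigl(\Tor_i(M,N)_\fp\bigr),$$
where $\fp$ runs over the minimal primes of $M\otimes N$. Over a regular local ring containing a field one has $\chi_1\geq0$, with equality exactly when $\Tor_1$ vanishes (\cite{Se}, see also \cite{Ho2}).
\end{proof}

\begin{theorem}\label{thm-Bezout}
Let $M$ and $N$ be unmixed modules of codimensions $c$ and $e$ which meet properly. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $M$ and $N$ are generically independent, and $M\tr N$ is unmixed.
\item[(b)] $\codim\bigl(\Ext^i_R(M,R)\tr\Ext_R^j(N,R)\bigr)>i+j$ whenever $(i,j)\neq(c,e)$.
\end{itemize}
They imply that $\Tor_i^R(M,N)=0$ for all $i>0$.
\end{theorem}

\begin{proof}
For $\fp\in\Supp M$, the module $\Ext^i_R(M,R)_\fp$ vanishes unless $c\leq i\leq\pd M_\fp$, and it is non-zero for $i=\pd M_\fp$. The same applies to $N$. The minimal primes of $M\tr N$ are those primes in its support which have height $c+e$. Thus (b) is equivalent to:
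\begin{itemize}
\item[(b$'$)] For each $\fp\in\Supp M\tr N$, either $\pd M_\fp+\pd N_\fp<\hgt\fp$, or $\fp$ is minimal and $M_\fp$ and $N_\fp$ are Cohen-Macaulay.
\end{itemize}
By Lemma \ref{lem-depth}(a) we have $\depth C_\fp=\hgt\fp-\pd M_\fp-\pd N_\fp$.

If (a) holds, the higher $\Tor$ modules vanish by Proposition \ref{prop-ass}. Then $C\simeq M\tr N$, and (b$'$) follows from unmixedness and Lemma \ref{lem-generic}(a). If (b$'$) holds, then $\depth C_\fp\geq0$ for all $\fp$, so the higher $\Tor$ modules vanish by Lemma \ref{lem-depth}(b). Now (b$'$) says that $M\tr N$ has positive depth at all non-minimal primes of its support.
\end{proof}

Applying this at the points of $X\cap Y$ and using Lemma \ref{lem-generic}(b), we get the geometric version.

\begin{corollary}\label{cor-Bezout}
Let $X,Y\subset\PP^n$ be equidimensional of codimensions $c$ and $e$, and suppose that they meet properly in a non-empty scheme. Then $X\cap Y$ is equidimensional of degree $\deg X\cdot\deg Y$ if and only if, for all $(i,j)\neq(c,e)$, the supports of $\mathcal{E}xt^i(\cO_X,\cO_{\PP^n})$ and $\mathcal{E}xt^j(\cO_Y,\cO_{\PP^n})$ are disjoint or meet in codimension greater than $i+j$.
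\end{corollary}

Very proper intersections satisfy this condition, because the first support has codimension at least $i$, with strict inequality for $i\neq c$, and similarly for the second. The converse fails. Suppose that $X$ has exactly one non-Cohen-Macaulay point, and that its depth there is at least two. A proper hyperplane section through this point satisfies the condition but is not very proper.

\section{Lifting the Cohen-Macaulay property}\label{sec-CM}

As in \cite{MNP} we write $M^{sm}=M/\HH^0(M)$. For subschemes of $\PP^n$ one has $K[X\cap Y]=(K[X]\otimes K[Y])^{sm}$, the tensor product being taken over the polynomial ring.

\begin{theorem}\label{thm-lift}
Suppose that $M$ and $N$ meet properly, and that $(M\tr N)^{sm}$ is Cohen-Macaulay of dimension at least two. Then $M$ and $N$ are both Cohen-Macaulay if and only if
\begin{itemize}
\item[(i)] $M$ and $N$ are generically independent, and
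\item[(ii)] $N/\fp N$ and $M/\fq M$ have positive dimension for all $\fp\in\Ass M$ and $\fq\in\Ass N$.
\end{itemize}
In this case $\Tor_i^R(M,N)=0$ for all $i>0$, and $M\tr N$ is Cohen-Macaulay. If $M$ and $N$ are unmixed, then {\rm(ii)} always holds.
\end{theorem}

\begin{proof}
If $M$ and $N$ are unmixed, the modules in (ii) have dimension at least $\dim M+\dim N-d\geq2$. Together with Lemma \ref{lem-generic}(a), this shows that the conditions are necessary.

Conversely, assume (i) and (ii). Put $c=\codim M$ and $e=\codim N$. The only possible embedded prime of $M\tr N$ is $\fm$. By (i) and Proposition \ref{prop-ass}, all higher $\Tor$ modules have finite length. So for each prime $\fn\neq\fm$ in the support of $M\tr N$ we have
$$c+e\leq\pd M_\fn+\pd N_\fn=\pd(M\tr N)_\fn=c+e .$$
Hence $\pd M_\fn=c$. By (ii), every $\fp\in\Ass M$ lies in such a prime $\fn$. Thus $\hgt\fp=\pd M_\fp\leq c$, and $M$ is unmixed. Likewise $N$ is unmixed.

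Now $(J_1)$ holds by Remark \ref{rem-J}, and $\HH^1(M\tr N)=\HH^1((M\tr N)^{sm})=0$. Corollary \ref{cor-rigid} shows that the higher $\Tor$ modules vanish and that $M\tr N$ has positive depth. So $M\tr N$ is Cohen-Macaulay, and
$$\depth M+\depth N=d+\dim M\tr N=\dim M+\dim N .\qedhere$$
\end{proof}

In view of Lemma \ref{lem-generic}(b), this proves Theorem \ref{thm-main}. It also gives the following addition.

\begin{corollary}\label{cor-res}
If the conditions of Theorem \ref{thm-main} hold, then $I_{X\cap Y}=I_X+I_Y$, and the minimal free resolution of $K[X\cap Y]$ is the tensor product of those of $K[X]$ and $K[Y]$.
\end{corollary}

The method also computes the depth of intersections which are not Cohen-Macaulay.

\begin{proposition}
Let $X,Y\subset\PP^n$ be equidimensional with $\dim X+\dim Y\geq n$. Suppose that $\mathcal{T}or_1(\cO_X,\cO_Y)$ has finite support, which is the case if the intersection is proper and equidimensional of degree $\deg X\cdot\deg Y$. Then
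$$\depth K[X\cap Y]=\max\{1,\ \depth K[X]+\depth K[Y]-n-1\}.$$
\end{proposition}

\begin{proof}
The stated special case is covered by Theorem \ref{thm-Bezout} and Lemma \ref{lem-generic}(b). In general, the higher $\Tor$ modules of $K[X]$ and $K[Y]$ have dimension at most one. If the left-hand side is at least two, apply Corollary \ref{cor-rigid} with $r=1$. If the right-hand side is at least two, the higher $\Tor$ modules vanish by Lemma \ref{lem-depth}(b), and we apply Lemma \ref{lem-depth}(a). Otherwise both sides equal one.
\end{proof}

\begin{remark}
No hypothesis of Theorem \ref{thm-main} is redundant. Example \ref{ex-MNP} shows this for (i). It also shows that \cite[Lemma 5.1]{MNP} needs a hypothesis such as generic independence; our proofs do not depend on that paper. For (ii), add to $X$ a point outside $X\cup Y$. As for properness, the schemes $V(x_0,x_1)\cup V(x_2,x_3)$ and $V(x_0,x_2)$ in $\PP^4$ satisfy (i) and (ii) and meet in a conic, but the first is not Cohen-Macaulay. Finally, every zero-dimensional scheme is arithmetically Cohen-Macaulay.
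\end{remark}

\section{Lifting the complete intersection property}\label{sec-ci}

Here we use the monomial theorem: if $g_1,\ldots,g_s$ is a system of parameters of a local ring $A$, then the class $[1/g_1\cdots g_s]\in\HH^s(A)$ is non-zero. It is due to Hochster \cite{Ho1} for rings containing a field, and follows from Andr\'e's direct summand theorem \cite{An} in general. The next lemma is the reformulation of Strooker and St\"uckrad \cite{SS} (see also \cite{Du}). We include the short argument.

\begin{lemma}\label{lem-SS}
Let $A$ be a Gorenstein local ring of dimension $s$. Let $\fa\neq0$ be an ideal such that $A/\fa$ is unmixed of dimension $s$. Then $\fa$ is not contained in any ideal generated by a system of parameters.
\end{lemma}

\begin{proof}
Put $\fb=0:\fa$. Then $\dim A/\fb=s$. Moreover $0:\fb=\fa$, since this holds at the minimal primes of $A$ and $A/\fa$ is unmixed. The module $E=\HH^s(A)$ is the injective hull of the residue field, so $0:_E\fa=\fb E$. If $\fa\subset(g_1,\ldots,g_s)$, then $[1/g_1\cdots g_s]$ lies in $0:_E\fa$. Hence it vanishes in $E/\fb E=\HH^s(A/\fb)$. This contradicts the monomial theorem for $A/\fb$.
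\end{proof}

\begin{theorem}\label{thm-ci-local}
Let $I,J\subset R$ be unmixed ideals with $\hgt I+\hgt J=d$. If $R/(I+J)$ is an Artinian complete intersection, then $I$ and $J$ are generated by regular sequences.
\end{theorem}

\begin{proof}
Select minimal generators of $I+J$ from $I\cup J$, say $f_1,\ldots,f_a\in I$ and $g_1,\ldots,g_b\in J$. They form a regular sequence of length $d$. Since $a\leq\hgt I$ and $b\leq\hgt J$, both inequalities are equalities. Thus $g_1,\ldots,g_b$ is a system of parameters of $A=R/(f_1,\ldots,f_a)$, and $R/I$ is unmixed of the same dimension as $A$. As $IA\subset(g_1,\ldots,g_b)A$, the lemma gives $IA=0$. The argument for $J$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ci}]
By Theorem \ref{thm-ci-local}, $X$ and $Y$ are Cohen-Macaulay at the generic points of $Z$. So Lemma \ref{lem-generic} gives the degree, and Theorem \ref{thm-main} gives the second claim. In the situation of that claim, Corollary \ref{cor-res} shows that the numbers of minimal generators satisfy $\mu(I_X)+\mu(I_Y)=\mu(I_Z)$. This implies the last claim.
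\end{proof}

\begin{corollary}\label{cor-param}
Let $A$ be a complete unmixed local ring, and let $\fc$ be generated by a system of parameters. If $A/\fc$ is a complete intersection, then so is $A$.
\end{corollary}

\begin{proof}
Write $A=R/I$, where $R=R_0[[y_1,\ldots,y_s]]$ is regular and the $y_i$ map to the given parameters. Apply Theorem \ref{thm-ci-local} with $J=(y_1,\ldots,y_s)$.
\end{proof}

\section{Some counterexamples}\label{sec-ex}

In this section we examine how far Theorem \ref{thm-ci} and Corollary \ref{cor-param} can be extended. We start with intersections which are not generically Gorenstein.

\begin{proof}[Proof of Theorem \ref{thm-sharp}{\rm(a)}]
Let $\fp$ be a minimal prime of $A=K[Z]$ such that $A_\fp$ is not Gorenstein, and let $\kappa$ be its residue field. Choose forms $\sigma_1,\sigma_2\in0:_A\fp$ of the same degree which are linearly independent in the socle of $A_\fp$. Put $w=x\sigma_1+y\sigma_2\in A[x,y]$. Since $w^2=0$, the minimal primes of $(w)$ are those of $A[x,y]$. Let $\fa$ be the intersection of the corresponding primary components of $(w)$. Then $A[x,y]/\fa$ defines an equidimensional scheme $X\subset\PP^{m+2}$ with $\dim X=\dim Z+2$ and $\deg X=\deg Z-\deg V(\fp)$.

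We claim that $\fa\subset(x,y)$. The ideal $\fa$ is homogeneous for the degree in $x,y$, so it suffices to show that every $h\in\fa\cap A$ is zero. At the minimal primes other than $\fp$ the element $w$ vanishes, and so does $h$. At $\fp$ we have $h=\lambda w$ with $\lambda\in\kappa(x,y)$. Comparing coordinates in the socle gives $\lambda x,\lambda y\in\kappa$, so $\lambda=0$. Thus $h=0$.

It follows that $X\cap\{x=y=0\}=Z$. Since $\deg X<\deg Z$, the scheme $X$ is not arithmetically Cohen-Macaulay.
\end{proof}

The Gorenstein case is more delicate. Indeed, a local ring is Gorenstein as soon as it has a Gorenstein quotient by a system of parameters lying in a sufficiently high power of the maximal ideal \cite{MRS}. Our examples come from the following union of three surfaces.

\begin{lemma}\label{lem-planes}
Let $P=K[x,y]$, and let $A_0\subset P\times P\times P$ be the $P$-subalgebra generated by
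$$t_1=(0,y^2,x^2),\qquad t_2=(0,x^2,xy),\qquad t_3=(0,x^2+xy,y^2).$$
Then $A_0$ has rank three over $P$, and $B_0=A_0/(x,y)A_0$ is Gorenstein of length five. If the $t_i$ are given degree one, then $B_0$ has Hilbert function $(1,3,1)$.
\end{lemma}

\begin{proof}
Write $t_i=(0,u_i,v_i)$. The minors $u_iv_j-u_jv_i$ are
$$xy^3-x^4,\qquad y^4-x^4-x^3y,\qquad -x^3y.$$
They have no common factor. Hence the $P$-linear relations among the $t_i$ are generated by one relation with quartic coefficients. So $W=P_4\cdot1+\sum_iP_2t_i$ has dimension $14$ in the $15$-dimensional space $P_4\times P_4\times P_4$. Note that $W$ is the component of degree four of $(x,y)A_0$.

For a quartic, let $\epsilon_1$ be the coefficient of $x^2y^2$, and let $\epsilon_2$ be the sum of the coefficients of $x^4$, $xy^3$ and $y^4$. One checks that $\epsilon_1(gu_i)=\epsilon_2(gv_i)$ for $g=x^2,xy,y^2$ and all $i$. Therefore $W$ is the kernel of $\epsilon(a,b,c)=\epsilon_2(c-a)-\epsilon_1(b-a)$. The matrix
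$$\bigl(\epsilon(t_it_j)\bigr)=\begin{pmatrix}1&-1&-1\\-1&0&1\\-1&1&0\end{pmatrix}$$
has determinant $1$. In particular, $A_0$ contains all triples of forms of degree at least four. Thus $B_0$ has a basis $1,t_1,t_2,t_3,\sigma$ with $t_it_j=\epsilon(t_it_j)\sigma$ and $t_i\sigma=0$. Its socle is spanned by $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}{\rm(b)}]
Substitute $t_1=z_0z_1$, $t_2=z_2z_3$ and $t_3=z_4z_5$. Then $K[z]=K[z_0,\ldots,z_5]$ is free over the polynomial ring $K[t]$. So $A_0\otimes_{K[t]}K[z]$ is the coordinate ring of the union $X\subset\PP^7$ of the three complete intersections defined by $(t_i)_i$, $(t_i-u_i)_i$ and $(t_i-v_i)_i$. The first is defined by squarefree monomials. The other two rings are domains, because they are flat over $P$ and their generic fibres are Laurent polynomial rings. Hence $X$ is reduced and equidimensional, of codimension three and degree at most $24$.

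The ring $K[X]/(x,y)=B_0\otimes_{K[t]}K[z]$ is flat over $B_0$, and its fibre is a complete intersection of three quadrics. So it is Gorenstein of dimension three and degree $5\cdot8=40$. Since $40>\deg X$, the scheme $X$ is not arithmetically Cohen-Macaulay.
\end{proof}

Gorenstein ideals of height at most two are complete intersections. So by Theorem \ref{thm-ci}, codimension three is the least possible for such an example. In codimension four one can take $X$ integral.

\begin{example}
Let $K$ be algebraically closed, and embed $\Sigma=\PP^1\times\PP^1$ in $\PP^5$ by $\cO(1,2)$. Let $\Gamma\subset\Sigma$ be a smooth curve defined by a section $F$ of $\cO(1,6)$. It is rational of degree $8$. General linear forms $x,y$ cut $\Sigma$ in four linearly independent points which lie off $\Gamma$ and have distinct first coordinates. As $\Sigma$ is arithmetically Cohen-Macaulay, each component of positive degree of $K[\Sigma]/(x,y)$ is $K^4$, with componentwise multiplication.

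The ideal of $\Gamma$ in $K[\Sigma]$ starts in degree three, with $F\cdot H^0(\cO(2,0))$. The image of this space in $K^4$ is a hyperplane $\sum c_ia_i=0$ with all $c_i\neq0$. Hence $K[\Gamma]/(x,y)$ has Hilbert function $(1,4,4,1)$. It is Gorenstein, since the pairing $\sum c_ia_ib_i$ is non-degenerate. Thus the cone over $\Gamma$ in $\PP^7$ is an integral threefold of degree $8$ which meets a $\PP^5$ in an arithmetically Gorenstein curve of degree $10$.
\end{example}

Our last result shows that Corollary \ref{cor-param} characterizes the complete intersections among the algebras of embedding dimension at most three.

\begin{theorem}\label{thm-converse}
Let $K$ be algebraically closed, and let $B$ be a finite local $K$-algebra which is not a complete intersection. Assume that $B$ is not Gorenstein or has embedding dimension at most three. Then $B$ is the quotient by a system of parameters of a complete unmixed local ring $A$ which is not Cohen-Macaulay.
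\end{theorem}

\begin{proof}
If $B$ has linearly independent socle elements $\sigma_1,\sigma_2$, take $A=B[[x,y]]/(x\sigma_1+y\sigma_2)$. As a $K[[x,y]]$-module it is the direct sum of a free module and the ideal $(x,y)$.

Now let $B$ be Gorenstein, of length $\ell$ and necessarily of embedding dimension three. By \cite{BE}, $B=K[[t_1,t_2,t_3]]/\Pf(\phi)$, where $\Pf$ is the ideal of submaximal Pfaffians and $\phi$ is an alternating matrix of odd size at least five with entries in $(t)$. In the same way $B_0$ is defined by a $5\times5$ matrix $\phi_0$ of linear forms. Let $\phi_1$ be the direct sum of $\phi_0$ and an invertible alternating matrix over $K$, of the same total size as $\phi$. Put $\Lambda=K[[z]]$ and $L=K((z))$, and let
$$\cB=\Lambda[[t]]/\Pf(\phi+z\phi_1).$$
This ring is Cohen-Macaulay of dimension one, and $\cB/z\cB=B$. So it is free of rank $\ell$ over $\Lambda$.

Consider the local factor of $\cB\otimes_\Lambda L$ at $t=0$. Splitting off the invertible block over $L[[t]]$, we see that it is defined by the Pfaffians of a $5\times5$ matrix with linear part $\phi'+z\phi_0$, where $\phi'$ is defined over $K$. The Pfaffians of this linear part are five independent quadrics which generate an ideal containing $(t)^3$, since these are open conditions satisfied by $\phi_0$. By Nakayama's lemma they define the same local factor, which is therefore graded Gorenstein with Hilbert function $(1,3,1)$. Such an algebra is given by a non-degenerate symmetric bilinear form of rank three, and all these forms are equivalent over an algebraically closed field. We replace $L$ by a finite extension and $\Lambda$ by its integral closure there, which is again a power series ring $K[[z]]$. Then
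$$\cB\otimes_\Lambda L\cong(B_0\otimes_KL)\times B'$$
for some $L$-algebra $B'$.

The ring $\cA_L=(A_0\otimes_KL)\times B'[x,y]$ is torsion-free of rank $\ell-2$ over $L[x,y]$, and $\cA_L/(x,y)=\cB\otimes_\Lambda L$. Lifts of the basis $1,t_1,t_2,t_3,\sigma$, together with $B'$, span an $L$-subspace which generates $\cA_L$ and maps isomorphically onto this quotient. Use it to lift a $\Lambda$-basis of $\cB$ to module generators $\beta_1=1,\beta_2,\ldots,\beta_\ell$ of $\cA_L$. Write $\beta_i\beta_j=\sum_kc_{ij}^k\beta_k$ with $c_{ij}^k\in L[x,y]$. The constant terms of these polynomials are the structure constants of $\cB$, so they lie in $\Lambda$. Hence all $c_{ij}^k$ lie in $\Lambda[x',y']$, where $x'=x/z^\nu$, $y'=y/z^\nu$ and $\nu\gg0$.

Thus $\cA=\sum_k\Lambda[x',y']\beta_k$ is a ring, and it is torsion-free of rank $\ell-2$ over $\Lambda[x',y']$. The $\Lambda$-module $\cA/(x',y')$ is generated by $\ell$ elements and maps onto $\cB$, so it equals $\cB$. Let $A$ be the completion of $\cA$ at $(z,x',y')$. Then $A/(z,x',y')=B$, and $A$ is finite and torsion-free over $K[[z,x',y']]$. Hence $A$ is local and unmixed. It is not Cohen-Macaulay because its rank is less than $\ell$.
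\end{proof}

One case of the question when no extra hypothesis is needed remains undecided: that of intersections which are generically Gorenstein but not generically complete intersections. Theorem \ref{thm-main} still gives a necessary and sufficient condition there, and the examples show that it can fail. However, we do not know whether Theorem \ref{thm-converse} holds for all Gorenstein algebras of embedding dimension at least four which are not complete intersections. If it does, then the property in Corollary \ref{cor-param} characterizes complete intersections.

\end{document}
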